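\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[right=3cm, left=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\THH}{\mathsf{THH}}
\newcommand{\TAQ}{\mathsf{TAQ}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\SP}{\mathrm{SP}^\infty}
\newcommand{\xra}{\xrightarrow}

\begin{document}
\title{Splittings for higher $\THH$ with unreduced coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

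\begin{abstract}
For $m\ge2$ we split the Loday construction of $\Z/p^m$ on an arbitrary
pointed simplicial set into the Loday construction of $\Z$ and a Shukla
factor. The splitting is natural and $E_\infty$, and the coefficients
need not be reduced. It determines $\THH^{[n]}_*(\Z/p^m)$ for all
$n\ge1$ and $m\ge2$. Over spheres we also prove a splitting for more
general quotient rings, and we decide exactly when there is one for a
quotient of a $p$-adic discrete valuation ring.
\end{abstract}
\maketitle

\section*{Introduction}

Let $R\to A\to C$ be maps of commutative rings and let $X$ be a pointed
simplicial set. The Loday constructions over the sphere spectrum and
over $R$ are related by a cofiber sequence of augmented commutative
$C$-algebra spectra
\[ \L_X(R;C)\longrightarrow\L_X(A;C)\longrightarrow\L^R_X(A;C). \]
For $X=S^n$ the first two terms are higher topological Hochschild
homology. The third is higher Shukla homology, which is purely
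algebraic. One would like to know when the sequence splits, so that
\begin{equation*}\tag{$*$}
\L_X(A;C)\simeq\L_X(R;C)\wedge_C\L^R_X(A;C).
\end{equation*}

Bobkova, H\"oning, Lindenstrauss, Poirier, Richter and Zakharevich
\cite[Theorem 7.6]{bhlprz} prove $(*)$ for $X=S^n$, $A=R/a$ and
$C=R/\pi$, where $a$ and $\pi$ are not zero divisors, $(\pi)$ is maximal
and $a\in(\pi)^2$. From this they obtain $\THH^{[n]}_*(\Z/p^m;\Z/p)$.
They leave the calculation of $\THH^{[n]}(\Z/p^m)$ itself as an open
problem \cite[\S9.5]{bhlprz}.

More is known for $n=1$. Brun \cite{brun} computed the groups
$\THH_*(\Z/p^m)$, and Kitchloo \cite{kitchloo} gave a second proof for
$p^m\ne4$. Krause and Nikolaus \cite[\S6]{kn} showed that the homotopy
ring is $\THH_*(\Z;\Z/p^m)$ tensored with a divided power algebra if
$m\ge2$. They found a similar formula for quotients of discrete valuation
rings by sufficiently high powers of the maximal ideal. A counterpart for
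the Hodge--Tate stack of $\Z/p^m$ appears in \cite{bl} and
\cite[\S3.2]{dev}. These results do not provide equivalences of
$E_\infty$-algebras, so they cannot be fed into the bar construction to
reach higher $n$.

We prove $(*)$ for $\Z\to\Z/p^m$, $m\ge2$, with no restriction on the
coefficients and no restriction on $X$.

\subsection*{Content}
Section \ref{sec:loday} fixes conventions.

In Section \ref{sec:strict} we study strict elements of a commutative
$\Z_{(p)}$-algebra spectrum $B$, that is, maps $\Z[t]\to B$. We show that
a strict element $u$ whose class in $\pi_0B$ is zero satisfies the
strict relations $u^2=0$ and $pu=0$.

Our main result, Theorem \ref{thm:main}, follows from these two
relations. For all primes $p$ and all $m\ge2$ it gives an equivalence of
commutative $\Z/p^m$-algebras
\[ \L_X(\Z/p^m)\simeq\L_X(\Z;\Z/p^m)\wedge_{\Z/p^m}\L_X^{\Z}(\Z/p^m), \]
natural in the pointed simplicial set $X$, which need not be connected.
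For $m=1$ there is no splitting unless $X$ is $\F_p$-acyclic
(Proposition \ref{prop:sharp}).

In Section \ref{sec:ideals} we remove the hypotheses that the ideals in
\cite[Theorem 7.6]{bhlprz} be principal or maximal. The splitting holds
over all suspensions for $R\to R/I\to R/J$ whenever $I\subset J^2$ and
one of $I$, $J$ is generated by a regular sequence.

Section \ref{sec:dvr} treats $R\to R/\pi^m\to R/\pi^j$ for a complete
discrete valuation ring $R$ of mixed characteristic with perfect residue
field. Theorem \ref{thm:dvr} is a necessary and sufficient condition for
splitting over $S^n$, for all $n\ge1$, $m\ge2$ and $j\le m$. The
conditions for $n=1$, $n=2$ and $n\ge3$ are different.

In Section \ref{sec:appl} we determine $\THH^{[n]}_*(\Z/p^m)$ and give
applications to tori and to topological Andr\'e--Quillen homology.

\section{The Loday construction: conventions}\label{sec:loday}

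We work in the $\infty$-category of $E_\infty$-ring spectra, which we
call commutative. All constructions are derived. We identify a ring with
its Eilenberg--Mac\,Lane spectrum, and $\bS$ is the sphere spectrum.
The coefficient ring $C$ is always discrete.

The Loday construction is $\L^R_X(A;C)=(X\otimes_RA)\wedge_AC$. We omit
$R$ if it is $\bS$ and $C$ if it is $A$, and we write
$\THH^{[n],R}=\L^R_{S^n}$. For a commutative $C$-algebra $B$ we have
\begin{equation}\label{eq:univ}
\Map_C(\L_X(A;C),B)\simeq\Map_*\bigl(X,\Map(A,B)\bigr),
\end{equation}
with basepoint $A\to C\to B$. Hence $\L_X(-;C)$ preserves pushouts of
commutative ring spectra over $C$. Moreover, $\L^R_X(A;C)$ is the tensor
of $X$ with $A\wedge_RC$ in the pointed category of augmented commutative
$C$-algebras.

In this category the coproduct is $\wedge_C$, the cofiber of $E\to E'$ is
$E'\wedge_EC$, and the suspension is the bar construction
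$\B E=C\wedge_EC$. A map is \emph{null} if it factors through $C$. For
connective $E$ the space $\Map_C(E,C)$ is discrete, so nullity can be
checked after forgetting augmentations. Every cofiber sequence
$E\to E'\to E''$ extends to a Puppe sequence, and we use two formal facts:
\begin{itemize}
\item If $E\to E'$ is null, then $E''\simeq E'\wedge_C\B E$ under $E'$.
\item If $E'\to E''$ has a retraction, then $E\to E'$ is null.
\end{itemize}

\begin{defn}
The sequence $R\to A\to C$ \emph{splits over $X$} if there is an
equivalence $(*)$ of augmented commutative $C$-algebras under
$\L_X(R;C)$.
\end{defn}

A splitting gives a retraction of $\L_X(R;C)\to\L_X(A;C)$. The converse
holds if $X=\Sigma Y$, by the two facts above and the cofiber sequence
\begin{equation}\label{eq:puppe}
\L^R_Y(A;C)\longrightarrow\L_{\Sigma Y}(R;C)\longrightarrow\L_{\Sigma Y}(A;C).
\end{equation}

\subsection*{Weights}
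Let $Q$ denote the derived indecomposables of an augmented commutative
$C$-algebra. It is left adjoint to the trivial square-zero extension
functor. Suppose that $E$ is graded by weights $w\ge0$, with $E_0=C$.
Then $E$ is the colimit of graded algebras
$C=E^{\langle0\rangle}\to E^{\langle1\rangle}\to\cdots$ defined as
follows. Let $M$ be the cofiber of the module map
$E^{\langle w-1\rangle}_w\to E_w$. Let $E^{\langle w\rangle}$ be the
cofiber of the map to $E^{\langle w-1\rangle}$ from the free algebra on
$\Sigma^{-1}M$, placed in weight $w$. Then $E^{\langle w\rangle}\to E$ is
an equivalence in weights $\le w$, and applying $Q$ gives
$M\simeq Q(E)_w$. For every graded $C$-algebra $E'$ we get a natural fiber
sequence over the null map,
\begin{equation}\label{eq:tower}
\Map_C(Q(E)_w,E'_w)\to\Map^{\rm gr}(E^{\langle w\rangle},E')
\to\Map^{\rm gr}(E^{\langle w-1\rangle},E').
\end{equation}
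If $E_w$ is $2w$-connective for all $w$, then by induction so is $Q(E)_w$.

For $\lambda\in C$, multiplying weight $w$ by $\lambda^w$ is a symmetric
monoidal natural endomorphism of the identity functor of graded modules.
It defines an algebra endomorphism $[\lambda]$ of $E$ which induces
$\lambda^w$ on $Q(E)_w$.

\section{Strict elements}\label{sec:strict}

Let $\bS[t]=\Sigma^\infty_+\mathbb N$. The space of \emph{strict
elements} of a commutative ring spectrum $B$ is
$\G(B)=\Map(\bS[t],B)$; compare \cite{fung,lawson}. If $B$ is discrete,
then $\G(B)=B$. For a space $X$ we have $\G(B^X)=\Map(X,\G(B))$.

If $B$ is a commutative $C$-algebra, then $\G(B)=\Map_C(C[t],B)$. This is
the underlying space of a simplicial commutative $C$-algebra, with
operations corepresented by maps of polynomial rings
\cite[\S25.1.2]{sag}. Taking the image of $t$ defines a map of
$C$-algebras
\[ \pi_0\G(B)\to\pi_0B,\qquad u\mapsto\bar u. \]
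The product and the zero element are corepresented by $t\mapsto t_1t_2$
and $t\mapsto0$. Both maps exist over $\bS$, so \emph{every} map of
commutative ring spectra preserves products and zero. Sums are only
guaranteed to be preserved by maps of $\Z$-algebras.

\begin{prop}\label{prop:square}
Let $B$ be a commutative $\Z$-algebra spectrum and let $u\in\pi_0\G(B)$.
If $\bar u=0$, then $u^2=0$ in $\pi_0\G(B)$.
\end{prop}

\begin{proof}
Regard $B$ as a $\Z[t]$-algebra via $u$. The projection
$(t)\to(t)/(t^2)$ is a map of non-unital commutative $\Z[t]$-algebras
whose target is a trivial algebra. Base change gives a map of non-unital
commutative $B$-algebras
\[ q\colon I=(t)\wedge_{\Z[t]}B\longrightarrow
   M=(t)/(t^2)\wedge_{\Z[t]}B, \]
and $M$ is again trivial. As a map of $B$-modules, $q$ is the map from $B$
to the cofiber of multiplication by $\bar u$. Since $\bar u=0$, it has a
$B$-linear retraction $r$.

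Let $I^{\rm triv}$ be the trivial algebra on the underlying module of $I$.
Then $r$ is a map of algebras $M\to I^{\rm triv}$, and
$rq\colon I\to I^{\rm triv}$ is an equivalence of algebras. So $q$ has a
left inverse as a map of non-unital algebras.

Unital maps $\Z[t]\to B$ are the same as non-unital maps $(t)\to B$, and
$u^2$ corresponds to
\[ (t)\xra{\,t\mapsto t^2\,}(t)\longrightarrow I\longrightarrow B. \]
The composite of the first two maps becomes null after composing with
$q$, because $t^2$ is zero in the discrete algebra $(t)/(t^2)$. As $q$ has
a left inverse, this composite is null.
\end{proof}

Give $t$ weight one and put $L_w=Q(\Z[t])_w$, so that $L_1=\Z$. For
$w\ge2$ let $\nu(w)$ be the greatest common divisor of the numbers
$\binom wi$, $0<i<w$. It is $p$ if $w$ is a power of the prime $p$, and
$1$ otherwise. The next lemma is a form of Cartan's theorem that the
stable homology of $K(\Z,n)$ has only simple torsion \cite{cartan}. The
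argument is in the spirit of \cite{dp}.

\begin{lem}\label{lem:cartan}
For $w\ge2$, multiplication by $\nu(w)$ is null on the $\Z$-module $L_w$.
\end{lem}

\begin{proof}
Let $k=\Z[x,y]$. The endomorphism $[x+y]$ of $k[t]$ is the composite of
the comultiplication $t\mapsto t_1+t_2$ with
$([x],[y])\colon k[t]\wedge_kk[t]\to k[t]$. The functor $Q$ takes
coproducts to sums, and by counitality it takes the comultiplication to
the diagonal. So $(x+y)^w-x^w-y^w$ acts as zero on
$Q(k[t])_w=k\wedge_\Z L_w$. Restrict to $L_w$ and project to the
coefficient of $x^iy^{w-i}$. This shows that $\binom wi$ is null on $L_w$.
\end{proof}

Let $\Gamma_\Z(s)\subset\Q[s]$ be spanned by the elements
$\gamma_i(s)=s^i/i!$. Let $C^\sharp$ be the set of images of $s$ under
ring homomorphisms $\Gamma_\Z(s)\to C$. If $C$ is a $\Z_{(p)}$-algebra,
then $p\in C^\sharp$, also for $p=2$. The role of this set is suggested
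by the calculations in \cite{kn,bl}.

\begin{prop}\label{prop:pd}
Let $B$ be a commutative $C$-algebra spectrum and let $u\in\pi_0\G(B)$. If
$\bar u=0$, then $cu=0$ in $\pi_0\G(B)$ for every $c\in C^\sharp$.
\end{prop}

\begin{proof}
Give $s$ weight one and $B$ weight zero. The product $us$ is a graded map
$\Z[t]\to B\wedge_\Z\Z[s]$. We show that it becomes null in
$B\wedge_\Z\Gamma_\Z(s)$. Composing with the map to $B$ that sends $s$ to
$c$ then proves the claim.

For $w\ge1$ put
\[ N_w(j)=\prod_{v=2}^{w}\nu(v)^{\lfloor j/v\rfloor},\qquad
   \Gamma^{(w)}=\bigoplus_{j\ge0}\Z\cdot\frac{s^j}{N_w(j)}\subset\Q[s]. \]
Since $\lfloor i/v\rfloor+\lfloor j/v\rfloor\le\lfloor(i+j)/v\rfloor$,
these are subrings. We have $\Gamma^{(1)}=\Z[s]$, and by Legendre's
formula their union is $\Gamma_\Z(s)$. In weight $w$ the inclusion
$\Gamma^{(w-1)}\to\Gamma^{(w)}$ is multiplication by $\nu(w)$ on $\Z$.

We construct nullhomotopies $h_w$ of the graded maps
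$\Z[t]^{\langle w\rangle}\to B\wedge_\Z\Gamma^{(w)}$ given by $us$, such
that $h_w$ extends the image of $h_{w-1}$. The algebra
$\Z[t]^{\langle1\rangle}$ is free on $t$, so $h_1$ exists because
$\bar u=0$. Suppose that $h_{w-1}$ is given. Together with the map
$\Z[t]^{\langle w\rangle}\to B\wedge_\Z\Gamma^{(w-1)}$, it is a point of the
fiber $\Map_\Z(L_w,B)$ in \eqref{eq:tower}. Passing to $\Gamma^{(w)}$
multiplies this point by $\nu(w)$. By Lemma \ref{lem:cartan} there is a
path from the result to zero, and such a path gives $h_w$.

The images of the $h_w$ in $B\wedge_\Z\Gamma_\Z(s)$ are compatible, so they
assemble to a nullhomotopy on the colimit $\Z[t]$.
\end{proof}

\section{A splitting for $\L_X(\Z/p^m)$}\label{sec:main}

Let $R\to C$ be a map of commutative rings and put $B=\L_X(R;C)$. By
\eqref{eq:univ} the identity of $B$ gives a map of commutative ring
spectra $R\to B^X$. Applying $\pi_0\G$ gives a \emph{multiplicative} map
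\[ \xi\colon R\longrightarrow\pi_0\G(B^X)=[X,\G(B)] \]
to a commutative $C$-algebra. At the basepoint of $X$ the class $\xi(r)$
restricts to the scalar $r$. Since $\G(B)$ is a grouplike $H$-space, we
may regard
\[ Dr=\xi(r)-r \]
as a based homotopy class of maps $X\to\G(B)$.

\begin{prop}\label{prop:criterion}
Suppose that $a\in R$ is not a zero divisor and maps to zero in $C$. Then
$R\to R/a\to C$ splits over $X$ if and only if $Da=0$. In any case,
$\L^R_X(R/a;C)\simeq C\wedge\SP(\Sigma X)_+$.
\end{prop}

\begin{proof}
We have $R/a\simeq R\wedge_{\bS[t]}\bS$, along $t\mapsto a$ and
$t\mapsto0$. (The same presentation over $R$ is used in \cite{lr}.) So
there is a cofiber sequence
\[ \L_X(\bS[t];C)\xra{\ f\ }\L_X(R;C)\longrightarrow\L_X(R/a;C). \]
Base change along $\L_X(R;C)\to C$ identifies $\L^R_X(R/a;C)$ with
$\B\L_X(\bS[t];C)=\L^C_{\Sigma X}(C[t];C)$. After translating $t$ by $1$,
this is the monoid algebra of the infinite symmetric product of
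$\Sigma X$.

Under \eqref{eq:univ} the map $f$ corresponds to $\xi(a)=Da$. If $f$ is
null, we get the splitting. Conversely, a splitting gives a retraction of
the second map, so $f$ is null.
\end{proof}

\begin{thm}\label{thm:main}
Let $p$ be a prime and let $m\ge2$. Let $R$ be a commutative ring in which
$p$ is not a zero divisor, and let $C$ be any commutative
$R/p^m$-algebra. For all pointed simplicial sets $X$ there is an
equivalence
\[ \L_X(R/p^m;C)\simeq\L_X(R;C)\wedge_C\L^R_X(R/p^m;C) \]
of augmented commutative $C$-algebras under $\L_X(R;C)$, natural in $X$.
\end{thm}

\begin{proof}
Put $\omega=Dp$. The map $R\to B^X$ induces a ring homomorphism on
$\pi_0$, so it sends $p$ to $p$. Hence $\bar\omega=0$. Propositions
\ref{prop:square} and \ref{prop:pd}, applied to $B^X$, give $\omega^2=0$
and $p\omega=0$. As $\xi$ is multiplicative and $m\ge2$,
\begin{equation}\label{eq:key}
\xi(p^m)=(p+\omega)^m=p^m+mp^{m-1}\omega=p^m .
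\end{equation}
Thus $D(p^m)=0$, and Proposition \ref{prop:criterion} applies. To obtain a
natural equivalence, choose one for $S^0$ and tensor it with $X$ in
augmented commutative $C$-algebras.
\end{proof}

\begin{cor}
For $m\ge2$ there is an equivalence
$\Z/p^m\wedge\Z\simeq\Z\wedge\Z/p^m$ of commutative
$\Z\wedge\Z$-algebras.
\end{cor}

\begin{proof}
The proof of \eqref{eq:key} only uses that $C$ is a $\Z_{(p)}$-algebra.
Take $R=\Z$, $C=\Z_{(p)}$ and $X=S^0$. Then the two strict elements $p^m$
of $\Z\wedge\Z_{(p)}$ coming from the two factors agree. Now form
$(\Z\wedge\Z_{(p)})\wedge_{\bS[t]}\bS$ along each of them.
\end{proof}

The hypothesis $m\ge2$ cannot be dropped.

\begin{prop}\label{prop:sharp}
If $\widetilde H_*(X;\F_p)\ne0$, then $\Z\to\F_p\to\F_p$ does not split
over $X$.
\end{prop}

\begin{proof}
We have $Q(\L_X(A;\F_p))\simeq X\wedge Q(A\wedge\F_p)$. By the K\"unneth
formula, a splitting would make
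$\pi_*Q(\Z\wedge\F_p)\to\pi_*Q(\F_p\wedge\F_p)$ injective. The first
nonzero homotopy group of $\Z\wedge\F_p$ in positive degree is
$\pi_{2p-2}=\F_p$, and by the Hurewicz theorem it survives to $Q$. But
$\pi_{2p-2}(\F_p\wedge\F_p)$ is generated by a square if $p=2$, and by
$\beta Q^1\tau_0$ if $p$ is odd \cite[III.2.3]{bmms}. Products and
Dyer--Lashof operations vanish on the augmentation ideal of a trivial
algebra, so this group maps to zero in $Q$.
\end{proof}

\section{A splitting for $\THH^{[n]}(R/I;R/J)$}\label{sec:ideals}

The following theorem contains \cite[Theorem 7.6]{bhlprz}. It also applies
to every ideal $I\subset\mathfrak m^2$ in a regular local ring
$(R,\mathfrak m)$. For such rings, \cite[Theorem 6.1]{bhlprz} treats
complete intersections, for $n=1$ and on homotopy groups.

\begin{thm}\label{thm:ideals}
Let $I$ and $J$ be ideals of a commutative ring $R$ with $I\subset J^2$,
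and let $C$ be a commutative $R/J$-algebra. If $I$ or $J$ is generated by
a regular sequence, then $R\to R/I\to C$ splits over every suspension.
\end{thm}

\begin{proof}
Write $z=(z_1,\dots,z_k)$. We first show that
$\iota\colon\B C[z]\to H=\B(C[z]/(z)^2)$ has a retraction. For each $i$,
setting the other variables to zero and truncating gives a map
\[ H\longrightarrow\tau_{\le1}\B(C[z_i]/z_i^2)\simeq\B C[z_i]. \]
Combine these maps by the iterated comultiplication of the suspension $H$.
This gives $\rho\colon H\to\B C[z_1]\wedge_C\dots\wedge_C\B C[z_k]=\B C[z]$.
The composite $\rho\iota$ is the identity on $\pi_1$. The ring
$\pi_*\B C[z]$ is the exterior algebra on $\pi_1$, so $\rho\iota$ is an
equivalence.

For $x_1,\dots,x_k\in J$ put $R'=R\wedge_{\Z[z]}\Z[z]/(z)^2$, where
$z_i\mapsto x_i$. This is the base change to $R$ of the map of pointed
monoid algebras $\bS[z]\to\bS[z]/(z)^2$. Therefore
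\[ \THH(R';C)\simeq\THH(R;C)\wedge_{\B C[z]}H, \]
and $\THH(R;C)\to\THH(R';C)$ has a retraction.

We can choose the $x_i$ so that $R\to R'$ factors through $R/I$. If they
form a regular sequence generating $J$, then $R'=R/J^2$ and this is clear.
If instead $I$ is generated by a regular sequence $a_1,\dots,a_r$, choose
the $x_i$ and quadratic forms $f_l\in\Z[z]$ with $a_l=f_l(x)$. Then
$t_l\mapsto f_l$ induces the required map
$R/I\simeq R\wedge_{\Z[t_1,\dots,t_r]}\Z\to R'$.

So $\THH(R;C)\to\THH(R/I;C)$ has a retraction, and \eqref{eq:puppe} gives a
splitting over $S^1$. Tensoring it with $Y$ gives one over $\Sigma Y$.
\end{proof}

\section{Quotients of discrete valuation rings}\label{sec:dvr}

In this section $R$ is a complete discrete valuation ring of
characteristic zero with perfect residue field $k$ of characteristic $p$.
Let $\pi$ be a uniformizer and let $v$ be the valuation with $v(\pi)=1$.
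Write $R=W[z]/(\phi)$, where $W=W(k)$, $z\mapsto\pi$ and $\phi$ is an
Eisenstein polynomial. Put
\[ e=v(p),\qquad\delta=\phi'(\pi),\qquad d=v(\delta). \]
Thus $\delta$ generates the different. We have $d\ge e-1$, with equality if
and only if $p\nmid e$ \cite[III, \S6]{serre}.

\begin{thm}\label{thm:dvr}
Let $n\ge1$, $m\ge2$ and $1\le j\le m$. If $j<m$ or $p\mid m$, then
$R\to R/\pi^m\to R/\pi^j$ splits over $S^n$. If $j=m$ and $p\nmid m$, then
it splits over $S^n$ if and only if
\[ \begin{cases}
m-1-d\ge\min\bigl(\frac e{p-1},\frac mp\bigr) & \text{for } n=1,\\[2pt]
m>d\ \text{ and }\ \pi^mR\ne2R & \text{for } n=2,\\[2pt]
m>d & \text{for } n\ge3.
\end{cases} \]
\end{thm}

\begin{ex}
Take $j=m=3$. For $R=\Z_2[i]$ there is a splitting exactly when $n\ge2$.
For $R=\Z_2[\sqrt[3]2]$ there is one exactly when $n\ge3$.
\end{ex}

We begin with a reduction. Put $C=R/\pi^j$ and
\[ K_n=\THH^{[n]}(\bS[z];C),\qquad T_n=\THH^{[n]}(R;C),\qquad
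   U_n=\THH^{[n],\bS[z]}(R;C). \]
With $t=z-\pi$ in weight one, $K_n=\B^nC[t]$ is graded. Maps out of $K_n$
are classes in $\pi_n\G$. The map $K_n\to T_n$ is $\omega_n=D\pi$, and
$\omega_{n+1}=\B\omega_n$. For $\lambda\in C$ we have
$\lambda\omega_n=\omega_n\circ[\lambda]$. The reduced diagonal of $S^n$ is
null, so products of based classes in $[S^n,\G(T_n)]$ vanish. Hence
\[ D(\pi^m)=(\pi+\omega_n)^m-\pi^m=m\pi^{m-1}\omega_n. \]
This is zero if $j<m$ or $p\mid m$. \emph{From now on let $j=m$ and
$p\nmid m$, and put $c=\pi^{m-1}\in C$.} By Proposition
\ref{prop:criterion} we have to decide when $c\omega_n=0$.

The underlying class of $\omega_n$ generates
$\pi_nT_n=\Omega^1_R\otimes_RC=C/\delta$. So $c\omega_n=0$ forces
$c\in\delta C$, that is, $m>d$. We assume this from now on.

The weight $i$ part of $K_2$ is concentrated in degree $2i$. Graded modules
with this property form the heart of a $t$-structure compatible with
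$\wedge_C$. Hence $K_2$ is equivalent to the commutative dg algebra
$\Gamma=\Gamma_C(y)$, with $|y|=2$ and zero differential, and $[\lambda]$
sends $\gamma_i(y)$ to $\lambda^i\gamma_i(y)$.

We use B\"okstedt periodicity relative to $\bS[z]$ \cite[Theorem 3.1]{kn}
(see also \cite{bms}): the $p$-completion of $\THH^{\bS[z]}(R)$ has
homotopy ring $R[x]$, with $|x|=2$. Thus $\pi_*U_1=C[x]$. Consider the
Puppe sequence
\begin{equation}\label{eq:long}
K_1\xra{\omega_1}T_1\to U_1\xra{\psi}K_2\xra{\omega_2}T_2\to
U_2\xra{\B\psi}K_3\xra{\omega_3}T_3\to\cdots.
\end{equation}
Signs play no role here, and we absorb them into the other maps.

\begin{lem}\label{lem:psi}
We have $\psi\simeq[\delta]\circ\psi_1$ for a map $\psi_1\colon U_1\to K_2$
which sends a suitable generator $x$ to $y$.
\end{lem}

\begin{proof}
The sequence $K_1\to T_1\to U_1$ maps, by the identity on $K_1$, to its
$W$-linear analogue $K_1\to\THH^W(R;C)\to\THH^{W[z]}(R;C)$. Since $R$ is the
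quotient of $W[z]$ by $\phi$, the algebra $\THH^W(R;C)$ is the cofiber of
the endomorphism of $K_1$ induced by $t\mapsto\phi(\pi+t)$. This
endomorphism is $[\delta]$, because products of based classes vanish on
$S^1$. So $\THH^{W[z]}(R;C)\simeq K_2$, and the connecting map of the
$W$-linear sequence is $[\delta]$.

Let $\psi_1$ be the comparison map
$U_1\to\THH^{W[z]}(R;C)\simeq U_1\wedge_{\THH(W;C)}C$. The homotopy groups
of $\THH(W;k)\simeq\THH(\Z;k)$ vanish in degrees $1$ and $2$, and so do
those of $\THH(W;C)$. Hence $\psi_1$ is an isomorphism on $\pi_2$.
\end{proof}

Let $V$ be the cofiber of $\psi_1$. As a $U_1$-module, $C$ is the cofiber of
multiplication by $x$. So for every $K_2$-algebra $F$,
\begin{equation}\label{eq:cone}
F\wedge_{K_2}V\simeq\mathrm{cofib}(y\colon\Sigma^2F\to F)
\end{equation}
as modules. By Lemma \ref{lem:psi}, $T_2$ is the base change of $V$ along
$[\delta]\colon K_2\to K_2$.

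\begin{prop}\label{prop:one}
We have $c\omega_1=0$ if and only if $m-1-d\ge\min(e/(p-1),m/p)$.
\end{prop}

\begin{proof}
We first show that $c\omega_1=0$ if and only if $c\in\delta C^\sharp$. The
underlying class of $\delta\omega_1$ is zero, so one direction is
Proposition \ref{prop:pd}, applied to $T_1^{S^1}$. Conversely, a
nullhomotopy of $\omega_1\circ[c]$ gives a map from the Puppe sequence of
$K_1\to C$ to \eqref{eq:long}. In particular it gives $f\colon K_2\to U_1$
with $\psi f\simeq[c]$. Write $f(\gamma_i(y))=b_ix^i$. Then
$\gamma_i(s)\mapsto b_i$ is a ring homomorphism, and $b_1\delta=c$.

It remains to show that a nonzero $b\in C$ lies in $C^\sharp$ if and only if
$v(b)\ge\min(e/(p-1),m/p)$. If $v(b)\ge e/(p-1)$, then a lift of $b$ has
divided powers in $R$. If $v(b)\ge m/p$, then $b^p=0$, and we can send
$\gamma_i(s)$ to $b^i/i!$ for $i<p$ and to $0$ for $i\ge p$.

Suppose that $b\in C^\sharp$ satisfies neither inequality. Let $v_i$ be the
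valuation of the image of $\gamma_{p^i}(s)$. Up to a $p$-local unit,
$\gamma_{p^i}(s)^p=p\gamma_{p^{i+1}}(s)$. By induction $pv_i<m$ and
$v_{i+1}=pv_i-e<v_i$ for all $i$, which is impossible.
\end{proof}

\begin{prop}\label{prop:two}
If $m\ge d+2$, then $c\omega_2=0$.
\end{prop}

\begin{proof}
For $d=0$ this follows from Proposition \ref{prop:one} by applying $\B$.
Otherwise $c=b\delta$ with both $b$ and $\delta$ non-units, so
$b^2\delta=b\delta^2=0$ in $C$. Put $G=C[\beta,s]/(\beta^2s,\beta s^2)$, and
let $G^i$ be its part of degree $i$ in $s$. Let
\[ F=\bigoplus_iG^i\gamma_i(y)\subset G\otimes_C\Gamma, \]
graded by the powers of $\beta$. Make $F$ a $K_2$-algebra, with $K_2$ in
weight zero, by $\gamma_i(y)\mapsto s^i\gamma_i(y)$. Setting $\beta=b$ and
$s=\delta$ defines a map $F\to K_2$, and hence a map
$F\wedge_{K_2}V\to T_2$. Through this map $c\omega_2$ factors as
\[ K_2\xra{\ g\ }F\longrightarrow F\wedge_{K_2}V\longrightarrow T_2,
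   \qquad g(\gamma_i(y))=(\beta s)^i\gamma_i(y). \]
Here $g$ is a graded map for the usual weights on its source.

We have $F_1=C\{\beta,\beta sy\}$ and $F_w=C\{\beta^w\}$ for $w\ge2$. By
\eqref{eq:cone}, the homotopy of $(F\wedge_{K_2}V)_w$ lies in degrees $0$
and $5$ for $w=1$, and in degrees $0$ and $3$ for $w\ge2$. On the other hand
$Q(K_2)_1=\Sigma^2C$, and $Q(K_2)_w$ is $4$-connective for $w\ge2$. So all
fibers in \eqref{eq:tower} are connected, and the graded map
$K_2\to F\wedge_{K_2}V$ is null.
\end{proof}

\begin{prop}\label{prop:edge}
Let $m=d+1$. Then $c\omega_3=0$. Moreover, $c\omega_2=0$ if and only if
$\pi^mR\ne2R$.
\end{prop}

\begin{proof}
Here $d\ge1$, the element $c$ is a unit multiple of $\delta$, and
$\delta^2=0$ in $C$.

Model $K_3$ by the bar complex of $\Gamma$ with the shuffle product. Since
$\delta^2=0$, the endomorphism $[\delta]$ factors as
$K_3\xra{\rho}C\vee\Sigma^3C\xra{\iota}K_3$, where $\rho$ is the quotient by
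the weights $\ge2$. The ring $\pi_*U_2$ is exterior on the suspension of
$x$, so $\rho\circ\B\psi_1$ is an equivalence. The map
$\omega_3\circ\B\psi=\omega_3\iota\circ(\rho\circ\B\psi_1)$ is null. Hence so
are $\omega_3\iota$ and $\omega_3\circ[\delta]$.

For $n=2$ we claim that $\omega_2$ is equivalent to the inclusion of
commutative dg algebras
\begin{equation}\label{eq:dga}
\Gamma\longrightarrow T=\Gamma\otimes\Lambda(u),\qquad|u|=3,\quad\partial u=\delta y.
\end{equation}
The map $[\delta]$ on $K_2$ factors through $K'=C[y]/y^2$. So $T_2$ is a base
change of the $K'$-algebra $K'\wedge_{K_2}V$, and $T$ is the corresponding
base change of $K'\otimes\Lambda(u)$ with $\partial u=y$. As $K'$-modules,
both are the cofiber of multiplication by $y$. It suffices to show that an
augmented $K'$-algebra $V'$ with this property is unique.

The homotopy of $V'$ is $C$ in degrees $0$ and $5$. So
$V'\simeq C\vee\Sigma^5C$ as an augmented $C$-algebra
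\cite[Proposition 2.1]{dlr}, and $K'\to V'$ is classified by an element of
$[Q(K'),\Sigma^5C]$. We have $Q(K')_1=\Sigma^2C$ and
$Q(K')_2=\Sigma\bigl((\Sigma^2C)^{\wedge2}_{h\Sigma_2}\bigr)$, and the higher
weights are $6$-connective. Thus this group is $C$. If the classifying
element were not a unit, then $K'\to V'$ would become null over $k$, and
$\pi_5(k\wedge_{K'}V')$ would be nonzero. But $k\wedge_{K'}V'$ has homotopy
only in degrees $0$ and $3$. So the element is a unit, and rescaling
$\Sigma^5C$ makes it $1$. This proves the claim.

Suppose that $\pi^mR\ne2R$. Then $(p-1)d\ge e$. Indeed, for odd $p$ we have
$(p-1)d\ge d+1\ge e$, and for $p=2$ we have $d+1=m\ne e$. Consequently
$\delta^{i-1}/i\in R$ for all $i\ge1$. Let $\overline\Gamma$ be the
augmentation ideal of $\Gamma$. Let $Z=\Gamma\oplus\sigma\overline\Gamma$ be
the commutative dg algebra in which the shifted module
$\sigma\overline\Gamma$ has square zero and $\partial(\sigma a)=a$. Then
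$Z\simeq C$. The formulas
\[ \gamma_i(y)\mapsto\delta^i\gamma_i(y),\qquad
   \sigma\gamma_i(y)\mapsto\frac{\delta^{i-1}}i\,u\,\gamma_{i-1}(y) \]
define a map of dg algebras $Z\to T$. This can be checked over the fraction
field of $R$, where the second formula reads
$\sigma a\mapsto u\cdot[\delta](a)/(\delta y)$. So $\delta\omega_2$ factors
through $Z$ and is null.

Finally, suppose that $\delta\omega_2$ is null. Regard $T$ as a
$\Gamma$-module via $[\delta]$. Then the unit $\Gamma\to T$ factors through
$C$ in the derived category of $\Gamma$. It therefore extends to a map $f$
on the semifree module $\Gamma\{1,u_3,u_5,u_6\}$, where
\[ \partial u_3=y,\qquad\partial u_5=\gamma_2(y),\qquad
   \partial u_6=2u_5-yu_3, \]
because this module maps to $C$ under $\Gamma$. Write $f(u_3)=\alpha u$ and
$f(u_5)=\lambda uy$. Then $\alpha\delta=\delta\ne0$, so $\alpha$ is a unit.
The differential of $T$ vanishes in degree $6$, so $2\lambda=\alpha\delta$.
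Hence $2\ne0$ in $C$, and $\pi^mR\ne2R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dvr}]
If $c\omega_n=0$, then $c\omega_{n+1}=0$. Now combine the reduction above
with Propositions \ref{prop:one}, \ref{prop:two} and \ref{prop:edge}. Note
that $m\ge d+2$ implies $m>e$, so in that case $\pi^mR\ne2R$.
\end{proof}

\section{Applications}\label{sec:appl}

Throughout this section $m\ge2$.

\subsection{$\THH^{[n]}(\Z/p^m)$}
Theorem \ref{thm:main} and Proposition \ref{prop:criterion} give the
following.

\begin{thm}\label{thm:spheres}
For all $n\ge1$ there is an equivalence of commutative $\Z/p^m$-algebras
\[ \THH^{[n]}(\Z/p^m)\simeq\THH^{[n]}(\Z;\Z/p^m)\wedge K(\Z,n+1)_+. \]
\end{thm}

For $n=1,2$ the positive-degree homotopy of $\THH^{[n]}(\Z_{(p)})$ consists
of the groups $\Z_{(p)}/i$ in degrees $2i+n-2$, for $i\ge1$; see
\cite{boekstedt} and \cite[Theorem 2.1]{dlr2}. For $n=1$ we recover Brun's
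result. For $n=2$, with $K=K(\Z,3)$, we obtain
\[ \THH^{[2]}_q(\Z/p^m)\cong H_q(K;\Z/p^m)\oplus
\bigoplus_{i\ge1}\,\bigoplus_{\varepsilon=0,1}
H_{q-2i-\varepsilon}\bigl(K;\Z/(i,p^m)\bigr). \]

For $n\ge3$ we express the answer in terms of the iterated bar
constructions $\B^l\Lambda_i$, where $\Lambda_i$ is the exterior algebra
over $\Z_{(p)}$ on a generator of odd degree $i$. These are explicit chain
complexes of finite type, of the kind whose homology is computed in
\cite{cartan}. For a connective $\Z_{(p)}$-module spectrum $M$ of finite
type, let $P_r(M)$ be the Poincar\'e series of the $r$th page of its
Bockstein spectral sequence.

\begin{cor}\label{cor:groups}
Let $n\ge3$ and put
\[ P_r=\frac{P_r(\B^{n-1}\Lambda_1)\,P_r(\B^{n}\Lambda_1)}
            {P_r(\B^{n-3}\Lambda_3)}. \]
The multiplicities of $\Z/p^r$ as a summand of the groups
$\THH^{[n]}_*(\Z/p^m)$ have generating series $P_r-P_{r+1}$ for $r<m$, and
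$P_m$ for $r=m$.
\end{cor}

\begin{proof}
Form \eqref{eq:long} for $R=C=\Z_{(p)}$ and $z\mapsto p$. Again
$\pi_*U_1=C[x]$ \cite[Remark 3.3]{kn}, and $\psi(x)$ generates $\pi_2K_2$
because $\pi_2T_2=0$. So $U_2\to K_3\to\tau_{\le3}K_3\simeq\Lambda_3$ is an
equivalence. It follows that $U_{n-1}\to K_n$ has a retraction for $n\ge3$.
Therefore $T_{n-1}\to U_{n-1}$ is null, and
\begin{equation}\label{eq:retract}
\B^{n-1}\Lambda_1\simeq K_n\simeq U_{n-1}\wedge_CT_n
\simeq\B^{n-3}\Lambda_3\wedge_CT_n.
\end{equation}
By Theorem \ref{thm:spheres}, $\THH^{[n]}(\Z/p^m)\simeq M\wedge_\Z\Z/p^m$ with
$M=T_n\wedge_CK_{n+1}$. Bockstein spectral sequences satisfy the K\"unneth
formula, so $P_r(M)=P_r$. Now split $M$ into shifts of cyclic modules. A
summand $\Z/p^r$ contributes two classes to the pages $1,\dots,r$, and two
copies of $\Z/p^{\min(r,m)}$, in the same degrees, to
$\pi_*(M\wedge_\Z\Z/p^m)$. A free summand contributes one class to every
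page and one copy of $\Z/p^m$.
\end{proof}

\subsection{Iterated $\THH$}
For the torus $(S^1)^n$, Theorem \ref{thm:main} and the Dold--Thom theorem
give
\[ \L_{(S^1)^n}(\Z/p^m)\simeq\L_{(S^1)^n}(\Z;\Z/p^m)\wedge
   \Bigl(\prod_{i=1}^nK(\Z,i+1)^{\binom ni}\Bigr)_+. \]
For any $X$ the second factor depends only on $\Sigma X$. So if
$\Sigma X\simeq\Sigma Y$ and $\L_X(\Z)\simeq\L_Y(\Z)$ as $\Z$-algebras, then
$\L_X(\Z/p^m)\simeq\L_Y(\Z/p^m)$. By contrast, the $\F_p$-algebra
$\F_p[t]/t^m$ is not stable for $2\le m<p$ \cite{hklrz}.

\subsection{Topological Andr\'e--Quillen homology}
Barlasov \cite{barlasov} computes $\TAQ_*(\Z/p^m;\F_p)$ from the splitting in
\cite{bhlprz} and leaves the Bocksteins open. The next result settles
them.

\begin{cor}
There is an equivalence
\[ \TAQ(\Z/p^m)\simeq\TAQ(\Z;\Z/p^m)\vee\Sigma Q(\Z/p^m[t]). \]
The group $\TAQ_i(\Z/p^m)$ is $\Z/p^m$ for $i=1$ and is killed by $p$ for
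$i\ne1$.
\end{cor}

\begin{proof}
The equivalence is obtained by applying $Q$ to Theorem \ref{thm:main} for
$X=S^0$. By Lemma \ref{lem:cartan}, $\pi_*Q(\Z_{(p)}[t])$ is $\Z_{(p)}$ in
degree zero and is killed by $p$ in positive degrees. By
\eqref{eq:retract}, $\TAQ(\Z_{(p)})=\Sigma^{-3}Q(T_3)$ is a retract of
$Q(\Z_{(p)}[t])$. It vanishes in degrees $\le1$, because
$\pi_1(\Z\wedge\Z)=0$. Now reduce modulo $p^m$.
\end{proof}

\subsection{Other rings}
Proposition \ref{prop:criterion} is an exact criterion for every ring and
every $X$, but we have evaluated the class $Da$ only in the cases above. In
particular, for a ramified discrete valuation ring we do not know the
precise range in which $R\to R/\pi^m\to R/\pi^j$ splits over all connected
$X$.

\end{document}
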